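\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lip}{{\rm Lip}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\bf Fractal Dimensions of the Hydrodynamic Modes of Superdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation to equilibrium of the planar periodic Lorentz gas
with infinite horizon, whose diffusion coefficient is infinite. We prove
that, for small wavevectors $k$, the hydrodynamic modes of the collision map
have continuous cumulative functions along every unstable curve. These
functions trace curves in the complex plane whose Hausdorff and box
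dimensions are $1+\lambda^{-1}(k\cdot\Sigma k)\ln(1/|k|)+O(|k|^2)$, where
$\lambda$ is the positive Lyapunov exponent and $\Sigma$ is the
superdiffusion matrix. The lower bound requires no separation condition on
the curve.
\end{abstract}
\maketitle

\section{Introduction}

The transport coefficients of a chaotic system can often be read from
fractal structures in its phase space. The first relations of this kind
concerned the repeller of an open system \cite{GN} and the attractor of a
thermostatted one \cite{CELS}.

Gilbert, Dorfman and Gaspard \cite{GDG} found a relation that needs neither
an opening nor a thermostat. The hydrodynamic modes of a deterministic system
are singular distributions \cite{G96}, and their cumulative functions draw
curves in the complex plane. For multi-baker maps with finitely many jumps,
these authors derived the Hausdorff dimension
\begin{equation}
D_{\rm H}(k)=1+\frac{\cD}{\lambda}\,k^2+O(k^4),
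\label{old}
\end{equation}
where $k$ is the wavenumber, $\cD$ the diffusion coefficient and $\lambda$
the positive Lyapunov exponent. They conjectured the same law for diffusive
chaotic systems with two degrees of freedom.

The closest subsequent work is by Gaspard, Claus, Gilbert and Dorfman
\cite{GCGD}. They defined the cumulative function along a line of initial
conditions and, under Axiom-A assumptions, arrived at the equation
\begin{equation}
P(D_{\rm H})=-\gamma_k\,D_{\rm H}
\label{pressure}
\end{equation}
between the Ruelle pressure $P$ and the relaxation rate $\gamma_k$. It leads
back to Eq.~(\ref{old}), which they tested numerically on two Lorentz gases
with normal diffusion. Both papers evaluate one particular covering of the
curve. This bounds the dimension only from above, because different pieces
of the curve may overlap.

Many periodic Lorentz gases, among them every square lattice of disjoint
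disks, have open corridors and hence no finite diffusion coefficient. The
displacement after $n$ collisions, divided by $\sqrt{n\ln n}$, then tends to
a Gaussian law with a covariance matrix $\Sigma$. This was predicted by
Bleher \cite{Bl} and proved by Sz\'asz and Varj\'u \cite{SV07}. Chernov and
Dolgopyat \cite{CD} showed that Ohm's law acquires a logarithm, and P\`ene
and Terhesiu \cite{PT} obtained the dispersion relation with a sharp error
term. To our knowledge, the geometry of the modes has not been studied in
this regime.

We prove here that, for every planar periodic Lorentz gas with infinite
horizon, the cumulative functions exist and Eq.~(\ref{old}) is replaced by
\begin{equation}
D_{\rm H}(k)=1+\frac{k\cdot\Sigma k}{\lambda}\,\ln\frac1{|k|}+O(|k|^2).
\label{new}
\end{equation}
This follows from a two-sided estimate, Theorem~\ref{t_main}, in which
$D_{\rm H}(k)-1$ is compared directly with $\gamma_k/\lambda$.

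The main difficulty is the lower bound. However small $k$ is, one flight of
length of order $1/|k|$ turns a piece of the curve through a large angle. The
pieces are therefore not uniformly close to a straight line, and we cannot
exclude overlaps. Our way around this rests on a difference of orders: the
phase $k\cdot(\mbox{displacement})$ spreads at a rate of order
$|k|^2\ln(1/|k|)$, while its sudden turns occur only at a rate $O(|k|^2)$. We
measure the second rate by the combination $4\gamma_k-\gamma_{2k}$, in which
the logarithms cancel. The rising sun lemma then removes the sudden turns,
together with the points they could affect, and leaves a Cantor set on which
the cumulative function is injective.

Section~\ref{s_model} describes the model and lists the known results that
we use. The modes are constructed in Sec.~\ref{s_evol}. Section~\ref{s_stat}
compares averages along a curve with those of the stationary state. The
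dimension is computed in Sec.~\ref{s_dim}, and Sec.~\ref{s_conc} concludes.

\section{A Deterministic Model of Superdiffusion\label{s_model}}

A point particle moves in the plane and is reflected specularly by a
$\mathbb Z^2$-periodic array of convex scatterers. There are finitely many
scatterers per unit square, their closures are disjoint, and their boundaries
are $C^3$ curves of curvature $\cK>0$. A \emph{corridor} is a maximal open
strip that meets no scatterer. We suppose that there is at least one.

Let $Q$ be the corresponding table on the torus. A collision is specified by
the arclength $r$ on $\partial Q$ and the angle $\varphi\in[-\pi/2,\pi/2]$
between the outgoing velocity and the normal. The collision map $T$ acts on
the space $M$ of these pairs and preserves the probability measure
$d\mu=\cos\varphi\,dr\,d\varphi/(2|\partial Q|)$. Time is always counted in
collisions. The positive Lyapunov exponent is $\lambda=\av{\ln J^u}_\mu$,
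where $J^u$ is the expansion factor in the unstable direction.

We write $\kappa:M\to\mathbb Z^2$ for the lattice displacement in one flight,
and $\kappa_n=\sum_{j<n}\kappa\circ T^j$. By time reversal, $\kappa_n$ and
$-\kappa_n$ have the same law under $\mu$. The jumps satisfy \cite{Bl,SV07}
\begin{equation}
\mu(|\kappa|>t)\le Ct^{-2}.
\label{tail}
\end{equation}
The superdiffusion matrix is
\begin{equation}
\Sigma=\frac1{|\partial Q|}\sum_j\frac{d_j^2}{|v_j|}\,v_j\otimes v_j .
\label{sigma}
\end{equation}
The sum runs over the corridors modulo lattice translations, $d_j$ is the
width of a corridor and $v_j$ is a primitive lattice vector parallel to it.
The matrix is positive definite as soon as two corridors are not parallel.

\begin{example}\label{ex_disk}
Disks of radius $R$ centered on $\mathbb Z^2$, with $\sqrt2/4<R<1/2$, leave
one horizontal and one vertical corridor of width $1-2R$. Thus $\Sigma$ is
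$(1-2R)^2/(2\pi R)$ times the identity.
\end{example}

Our initial ensembles are the standard pairs of billiard theory
\cite{CM,CD}. Divide $M$ into homogeneity strips by the lines
$|\varphi|=\pi/2-j^{-2}$, $j\ge j_0$. An \emph{unstable curve} is a graph
$\varphi=\varphi_V(r)$ inside one strip, with bounded curvature and with
slope between $\cK(r)$ and $\cK(r)+1/\tau_{\min}$, where $\tau_{\min}$ is the
shortest free path. A \emph{standard pair} $\ell$ is an unstable curve $V$
with a probability density whose logarithm is H\"older continuous of exponent
$1/3$. Bounds on the curvature and on the H\"older constant propagate
uniformly in time. As usual, we fix a class of pairs with uniform bounds that
is stable under restriction and iteration.

The constants $c,C>0$ and $\vartheta\in(0,1)$ below depend only on the table
and on this class, and $c$, $C$ may change from line to line. The length of
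$V$ is denoted by $L$, in a unit such that $L\le1$ for all unstable curves.

We parametrize $V$ by the cumulated probability $s\in[0,1]$. The average
$\av{\cdot}_\ell$ is then integration with respect to $ds$, and $|A|$ denotes
the Lebesgue measure of $A\subset[0,1]$. A \emph{cell of order $n$} is a
maximal open interval on which each of $T,\dots,T^n$ is smooth and takes its
values in one strip. These cells fill $[0,1]$ up to a countable set, and
$\kappa_n$ is constant on each of them.

If $A$ is an interval inside a cell of order $n$, then $T^n$ carries the
normalized measure on $A$ to a standard pair $\ell_n(A)$, whose parameter is
the affine rescaling of $A$ onto $[0,1]$. Its length is denoted by $L_n(A)$.
We write $L_n(s)$ for the value of this length on the whole cell containing
$s$, and $J_n(s)$ for the expansion factor of $T^n$ along $V$.

Besides Eq.~(\ref{tail}), we use the following known properties.

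\medskip\noindent
(P1) \emph{Expansion and distortion} \cite[Chs.~4 and 5]{CM}, \cite{Ch06}.
There is $\Lambda>1$ such that $J_n\ge c\Lambda^n$, and the values of $J_n$
on a cell of order $n$ have uniformly bounded ratios. Hence, for an interval
$A$ inside such a cell,
\begin{equation}
c\,L_n(A)\le |A|\,L\,J_n(s)\le C\,L_n(A),\qquad s\in A.
\label{dist}
\end{equation}
A flight of length $\tau$ ending at the angle $\varphi'$ expands by at most
$C\tau/\cos\varphi'$, and $\tau\le C/\cos^2\varphi'$. In particular
$\ln J^u\in L^2(\mu)$. Since an unstable curve through $(r,\varphi)$ has
length at most $C\cos\varphi$, we also have
\begin{equation}
c\le J_{n+1}/J_n\le C\,L_{n+1}^{-3}.
\label{onestep}
\end{equation}

\medskip\noindent
(P2) \emph{Growth lemma} \cite[Ch.~5]{CM}, \cite{CD}. For all $n\ge0$ and
$t>0$, we have $|\{L_n<t\}|\le Ct\,(1+\vartheta^n/L)$. By integration,
\begin{equation}
\av{L_n^{-\alpha}}_\ell\le C\,(1+\vartheta^n/L)^{\alpha},
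\qquad 0<\alpha\le3/4.
\label{growth}
\end{equation}

\medskip\noindent
(P3) \emph{Stable manifolds} \cite[Ch.~5]{CM}, \cite{Ch06}. Homogeneous
stable manifolds are uniformly transversal to unstable curves, and every
$\kappa\circ T^n$, $n\ge0$, is constant on them. At two points of such a
manifold, the factors by which $T^n$ expands unstable vectors have a ratio
bounded uniformly in $n$. There is $q\in(0,1]$ such that the points of an
unstable curve whose homogeneous stable manifold does not reach a distance
$t$ on both sides have total length at most $Ct^q$. If the holonomy along
these manifolds joins points of two unstable curves at a distance $t$, with
an angle $t'$ between the tangents, then the logarithm of its Jacobian there
is $O(t^{1/3}+t')$.

\medskip\noindent
(P4) \emph{Coupling} \cite[Ch.~7]{CM}, \cite{CD,CZ}. For every standard pair
$\ell$ there are jointly distributed points $x$, $y$, with laws $\ell$ and
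$\mu$, and a random time $\Upsilon$, such that $T^\Upsilon x$ and
$T^\Upsilon y$ lie on one homogeneous stable manifold and
\begin{equation}
{\rm Prob}(\Upsilon>n)\le C\vartheta^n/L .
\label{couple}
\end{equation}
(The coupling lemma applies once $\ell$ has become a proper family, which
takes $C(1+|\ln L|)$ collisions. This gives the bound with some power of
$1/L$, and taking a root gives the form above.)

\medskip\noindent
(P5) \emph{Spectral decomposition} \cite{Y,Ch99,SV07}, \cite[Sec.~3]{PT}.
There is a Young tower with map $f$, and there are measure-preserving
semiconjugacies $\pi$ from it to $(M,T,\mu)$ and $\bar\pi$ from it to an
expanding quotient $(\bar\Delta,\bar f,\bar\mu)$, with
$\kappa\circ\pi=\bar\kappa\circ\bar\pi$. Let $\cP$ be the Perron--Frobenius
operator of $\bar f$, and let $\cP_k v=\cP(e^{ik\cdot\bar\kappa}v)$. These
operators are bounded on a Banach space $\cB$ that is continuously embedded
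in $L^1(\bar\mu)$. For $k\in\mathbb R^2$ near zero, there are eigenvalues
$\chi_k$, with $|\chi_k|\le1$, and projections $\Pi_k$ such that
\begin{equation}
\|\cP_k^n-\chi_k^n\Pi_k\|_\cB\le C\vartheta^n,\qquad
1-\chi_k=(k\cdot\Sigma k)\ln\frac1{|k|}+O(|k|^2).
\label{spec}
\end{equation}
The leading term of $1-\chi_k$ is due to \cite{SV07} and the error term to
\cite{PT}. Finally \cite[Sec.~4]{Y}, for every Lipschitz function $u$ on $M$
and every $m\ge1$ there is $u_m\in\cB$, constant on the cylinders of length
$2m$ of the tower, such that
\begin{equation}
\|u\circ\pi\circ f^m-u_m\circ\bar\pi\|_\infty\le C\vartheta^m\|u\|_\Lip,
\qquad \|u_m\|_\cB\le C^m\|u\|_\Lip .
\label{approx}
\end{equation}
The norm $\|\cdot\|_\Lip$ includes the supremum norm.

\section{Time Evolution of Ensembles on Unstable Curves\label{s_evol}}

Following \cite{GCGD}, we seek the mode as the limit of the phase factor
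$e^{ik\cdot\kappa_n}$, with its decay compensated. Convergence is governed by
\[
g_n=e^{ik\cdot\kappa_{n+1}}-\chi_k\,e^{ik\cdot\kappa_n},\qquad |g_n|\le2,
\]
whose average would vanish for a random walk. We show that its average is
exponentially small, at a rate independent of $k$.

Consider first a Lipschitz weight $u$ on $M$. The invariance of $\mu$ and
Eq.~(\ref{approx}) give
\[
\av{u\,g_n}_\mu=\int(\cP_k^{n+1}-\chi_k\cP_k^n)\,\cP^mu_m\,d\bar\mu
+O(\vartheta^m\|u\|_\Lip).
\]
By Eq.~(\ref{spec}), the integral is $O(\vartheta^nC^m\|u\|_\Lip)$. Taking
$m$ to be a small fixed fraction of $n$, we find $\theta<1$ such that
\begin{equation}
|\av{u\,g_n}_\mu|\le C\theta^n\|u\|_\Lip .
\label{smooth}
\end{equation}

To pass to a standard pair we thicken its curve. This is a classical device,
used for billiard flows in \cite{BNST}. Write
\[
L\,\av{g_n}_\ell=\int_B g_n(r,\varphi_V(r))\,w(r)\,dr,
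\]
where $B$ is the range of $r$ on $V$. The function $w$ has a uniformly
bounded H\"older norm of exponent $1/3$. Given a small $\eta>0$, set $w$ to
zero within $2\eta$ of the ends of $B$ and mollify it on the scale $\eta$.
The result $w_\eta$ is bounded, has Lipschitz constant at most $C/\eta$,
vanishes within $\eta$ of the ends, and satisfies
$\|w-w_\eta\|_1\le C\eta^{1/3}$. It is identically zero if $B$ is shorter
than $4\eta$.

Let $V'$ be the part of $V$ above the points of $B$ at distance at least
$\eta$ from the ends. The slope of $V$ is bounded below. Therefore the
translates of $V'$ by $|t|\le\eta^2$ in the $\varphi$ direction are unstable
curves in the same strip, on which $\cos\varphi\ge c\eta$.

By (P3), the stable holonomy matches $V'$ with such a translate, apart from a
set of length $O(\eta^{2q})$ on each curve. It moves points by $O(\eta^2)$,
has Jacobian $1+O(\eta^{2/3})$, changes $w_\eta$ by $O(\eta)$ and preserves
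$g_n$. With $a=\min(1/3,2q)$ we obtain
\[
L\,\av{g_n}_\ell=\int g_n(r,\varphi_V(r)+t)\,w_\eta(r)\,dr+O(\eta^a),
\qquad |t|\le\eta^2 .
\]
Average this over $t$ with the triangular probability density $\zeta$ on
$[-\eta^2,\eta^2]$. The integral becomes $\av{u\,g_n}_\mu$, where
\[
u(r,\varphi)=2|\partial Q|\,
\frac{w_\eta(r)\,\zeta(\varphi-\varphi_V(r))}{\cos\varphi},
\qquad \|u\|_\Lip\le C\eta^{-5}.
\]
For large $n$ choose $\eta=\theta^{n/6}$. Equation~(\ref{smooth}) then gives
$|\av{g_n}_\ell|\le C\theta^{an/6}/L$, and for bounded $n$ this inequality is
trivial. Since $|g_n|\le2$, we may take its eighth root:
\[
|\av{g_n}_\ell|\le C\omega^{2n}L^{-1/8},\qquad \omega=\theta^{a/96}.
\]

From now on $k$ is so small that $|\chi_k|\ge\omega$. Consecutive terms of
the sequence $\chi_k^{-n}\av{e^{ik\cdot\kappa_n}}_\ell$ differ by
$\chi_k^{-n-1}\av{g_n}_\ell$. The sequence thus has a limit $\Psi_k(\ell)$,
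and
\begin{equation}
\big|\Psi_k(\ell)-\chi_k^{-n}\av{e^{ik\cdot\kappa_n}}_\ell\big|
\le C\omega^nL^{-1/8},\qquad n\ge0 .
\label{conv}
\end{equation}
In particular, the limit and all the terms are $O(L^{-1/8})$.

By Eq.~(\ref{smooth}) with $u=1$, Eq.~(\ref{conv}) also holds with $\mu$ in
place of $\ell$ and with $L=1$. Fixing a large $n$ and letting $k\to0$, we
see that $\Psi_k(\mu)\neq0$ for small $k$. Then $\chi_k$ is the limit of the
ratios $\av{e^{ik\cdot\kappa_{n+1}}}_\mu/\av{e^{ik\cdot\kappa_n}}_\mu$, which
are real by time reversal. We may therefore write $\chi_k=e^{-\gamma_k}$,
with the relaxation rate
\begin{equation}
\gamma_k=-\lim_{n\to\infty}\frac1n\ln\av{e^{ik\cdot\kappa_n}}_\mu
=(k\cdot\Sigma k)\ln\frac1{|k|}+O(|k|^2).
\label{gamma}
\end{equation}

Apply Eq.~(\ref{conv}) to the restriction of $\ell$ to $[0,s]$, whose length
is at least $csL$, and multiply by $s$. The error is again at most
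$C\omega^nL^{-1/8}$. This proves our first result.

\begin{theorem}\label{t_exist}
There is $k_0>0$ such that, for $|k|\le k_0$ and every standard pair $\ell$,
the cumulative function
\begin{equation}
F_k(s)=F_k^\ell(s)=\lim_{n\to\infty}e^{n\gamma_k}
\int_0^s e^{ik\cdot\kappa_n(s')}\,ds'
\label{F}
\end{equation}
exists and is continuous on $[0,1]$. The convergence is uniform and
exponentially fast.
\end{theorem}

\begin{remark}
For a fixed pair, Eq.~(\ref{conv}) shows that $F_k(1)=\Psi_k(\ell)\to1$ as
$k\to0$. The normalization of \cite{GCGD} then amounts to dividing by
$F_k(1)$, which changes no dimension.
\end{remark}

If $A=[s_0,s_1]$ lies in the closure of a cell $I$ of order $n$, the
definition gives
\begin{equation}
F_k^\ell(s_0+t|A|)=F_k^\ell(s_0)
+e^{n\gamma_k}\,e^{ik\cdot\kappa_n(I)}\,|A|\;F_k^{\ell_n(A)}(t),
\qquad 0\le t\le1 .
\label{self}
\end{equation}
This relation takes the place of the de Rham equation of \cite{GDG}. By
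Eq.~(\ref{dist}), $|A|L_n(A)^{-1/8}\le C|I|L_n(I)^{-1/8}$. The increment of
$F_k$ over $A$ therefore satisfies
\begin{equation}
|\Delta F_k(A)|\le C\,e^{n\gamma_k}\,|I|\,L_n(I)^{-1/8}.
\label{incr}
\end{equation}
The approximants in Eq.~(\ref{F}) of order at least $n$ obey the same bound,
and the bound is summable over the cells by Eq.~(\ref{growth}). By dominated
convergence, $\Delta F_k$ is countably additive whenever an interval is cut
up by cells of bounded order.

\section{Comparison with the Stationary State\label{s_stat}}

The sizes of the pieces of the curve involve $J_n$, and their directions are
set by the phases $k\cdot\kappa_n$. We estimate both by coupling $\ell$ with
the stationary state.

\medskip\noindent\emph{Expansion factors.}
Put $b=1+|\ln L|$. In the coupling (P4), let $X_j$ be the value of
$\ln(J_{j+1}/J_j)$ at $x$, and let $Y_j=\ln J^u(T^jy)$. Then $Y_j$ has mean
$\lambda$ and $\|Y_j\|_2\le C$. Equation~(\ref{onestep}) and (P2) give
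$\|X_j\|_2\le Cb$. By (P3),
\[
\Big|\sum_{j<n}(X_j-Y_j)\Big|\le C+\sum_{j\ge0}
{\bf 1}_{\Upsilon>j}\,(|X_j|+|Y_j|).
\]
Equation~(\ref{couple}) implies $\sum_j{\rm Prob}(\Upsilon>j)^{1/2}\le Cb$.
The Cauchy--Schwarz and Minkowski inequalities now yield
\begin{equation}
|\av{\ln J_n}_\ell-n\lambda|\le Cb^2,\qquad
\av{(\ln J_n)^2}_\ell\le Cn^2b^2 .
\label{lyap}
\end{equation}

We also need a negative moment of $J_n$. Let $\delta>0$ be small and let
$m=\lceil\delta^{-1/2}\rceil$, so that $J_m\ge1$. From
$e^{-t}\le1-t+t^2$ for $t\ge0$, from $b^2\le CL^{-1/2}$, and from
Eqs.~(\ref{lyap}) and (\ref{growth}), we get
\[
\av{J_m^{-\delta}}_\ell\le1-\lambda m\delta+C_1\delta L^{-1/2},\qquad
\av{L_m^{-1/2}}_\ell\le C_2+\tfrac14L^{-1/2}.
\]
Introduce the weight $U(L)=1+4C_1\delta L^{-1/2}$, in the manner of
\cite{HM}. The two inequalities combine into
\begin{align*}
\av{J_m^{-\delta}\,U(L_m)}_\ell
&\le1-\lambda m\delta+4C_1C_2\delta+2C_1\delta L^{-1/2}\\
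&\le(1-\lambda m\delta+4C_1C_2\delta)\,U(L),
\end{align*}
because the last bracket exceeds $1/2$. Apply this successively to the pairs
carried by the cells of orders $m,2m,\dots$. Each step costs a distortion
factor $e^{C\delta}$, so
$\av{J_{jm}^{-\delta}}_\ell\le U(L)\,e^{j(-\lambda m\delta+C\delta)}$. Since
$J_n\ge cJ_{jm}$ for $n\ge jm$, it follows that
\begin{equation}
\av{J_n^{-\delta}}_\ell\le CL^{-1/2}
\exp\big(-n\lambda\delta+Cn\delta^{3/2}\big),\qquad n\ge0 .
\label{negmom}
\end{equation}

\medskip\noindent\emph{Phases.}
In the rest of the paper $\eps=|k|$ is positive and smaller than a constant
that does not depend on the pair. Let $n_0$ be the least integer with
$\max(\vartheta,\omega)^{n_0}\le\eps^4$, so that $n_0$ is of order
$\ln(1/\eps)$. Put
\begin{equation}
N=\lceil\eps^{-3/2}\rceil,\qquad
p=N\,|4\gamma_k-\gamma_{2k}|+\eps^{3/4}.
\label{param}
\end{equation}
Both $\gamma_k$ and $\gamma_{2k}$ are $O(\eps^2n_0)$. Hence $p\to0$ as
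$k\to0$.

The deviation of the phase is measured by
\[
G_n=|e^{ik\cdot\kappa_n}-1|^4
=6-8\cos(k\cdot\kappa_n)+2\cos(2k\cdot\kappa_n).
\]
Equation~(\ref{tail}) gives
$\av{G_1}_\mu\le\av{\min(16,\eps^4|\kappa|^4)}_\mu\le C\eps^2$. By
Minkowski's inequality,
\begin{equation}
\av{G_{n_0}}_\mu\le C\eps^2n_0^4 .
\label{short}
\end{equation}
For longer times we use the relaxation rate. As $\kappa$ is integrable,
$\av{e^{ik\cdot\kappa_{n_0}}}_\mu=1+O(\eps n_0)$. Equation~(\ref{conv}) for
$\mu$, taken at the times $n_0$ and $n\in[n_0,N]$, then gives
\[
\av{e^{ik\cdot\kappa_n}}_\mu=e^{-n\gamma_k}\,[1+O(\eps n_0)]
=1-n\gamma_k+O(\eps n_0^2).
\]
The same holds for $2k$, and so
\begin{equation}
\av{G_n}_\mu=2n\,(4\gamma_k-\gamma_{2k})+O(\eps n_0^2)\le Cp,
\qquad n_0\le n\le N .
\label{fourth}
\end{equation}

Now take any standard pair and any $n$ with $\vartheta^n\le\eps^2L$. By (P3)
and (P4),
\begin{equation}
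|\av{G_m\circ T^n}_\ell-\av{G_m}_\mu|\le C\eps^2
\quad\mbox{for all }m .
\label{transfer}
\end{equation}
Let $Z_n$ be the union of the cells $I$ of order $n$ for which
$L_n(I)<\eps$ or $\av{G_{n_0}}_{\ell_n(I)}>\eps$. We bound the first kind by
(P2), and the second by Markov's inequality with Eqs.~(\ref{short}) and
(\ref{transfer}). This gives
\begin{equation}
|Z_n|\le C\eps n_0^4\qquad\mbox{if }\vartheta^n\le\eps^2L .
\label{Z}
\end{equation}

Call a standard pair \emph{admissible} if $L\ge\eps^2$ and
$\av{G_{n_0}}_\ell\le2\eps$. By Eq.~(\ref{Z}), every standard pair has a cell
$I$ of some order $n$ such that $\ell_n(I)$ is admissible. For an admissible
pair, Eqs.~(\ref{transfer}) and (\ref{Z}) hold for all $n\ge n_0$. Since
$G_N\le8G_{n_0}+8G_{N-n_0}\circ T^{n_0}$, Eq.~(\ref{fourth}) implies
\begin{equation}
\av{G_N}_\ell\le Cp\qquad\mbox{for admissible }\ell .
\label{GN}
\end{equation}
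Finally, Eq.~(\ref{conv}) at the time $n_0$ and H\"older's inequality show
that
\begin{equation}
L\ge\eps^2\ \mbox{ and }\ \av{G_{n_0}}_\ell\le\eps^{1/4}
\quad\Longrightarrow\quad
|\Psi_k(\ell)-1|\le C\eps^{1/16}\le\tfrac14 .
\label{near1}
\end{equation}

\section{Hausdorff Dimension of the Superdiffusive Modes\label{s_dim}}

Let $D_{\rm H}(k)$ and $D_{\rm B}(k)$ be the Hausdorff and upper box
dimensions of the curve $F_k([0,1])\subset\mathbb C$. The following example
shows that, with long jumps, the natural covering can overestimate the
dimension at arbitrarily small wavenumbers.

\begin{example}\label{ex_overlap}
Take a multi-baker map which has, for each $j\ge1$ in turn, three consecutive
branches of width $4^{-j}$ with jumps $2^j$, $0$, $-2^j$. Its jumps satisfy
Eq.~(\ref{tail}), its Lyapunov exponent is $\lambda=\frac43\ln4$, and
$\gamma_k=k^2\log_2(1/k)+O(k^2)$ for small $k>0$. The curve consists of
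similar copies of itself, one for each branch, placed end to end. The
covering equation of \cite{GDG} reads $3\sum_j4^{-jd}=e^{-d\gamma_k}$, and
its root is $1+\gamma_k/\lambda+o(k^2)$.

At $k=\pi2^{-m}$, the phase factors of the $m$th triple are $-1$, $1$, $-1$.
The first and third copies therefore coincide, and one term $4^{-md}$ can be
dropped from the covering sum. As $4^{-m}=k^2/\pi^2$, we find
\[
D_{\rm H}(k)\le1+\frac{\gamma_k}\lambda-\frac{k^2}{\pi^2\lambda}+o(k^2)
\]
along this sequence of wavenumbers.
\end{example}

We return to the Lorentz gas and treat the two bounds separately.

\medskip\noindent\emph{Upper bound.}
Fix $\ell$ and $k$, and let $d=1+\delta$ with
$\delta=\gamma_k/\lambda+\eps^{9/4}$. The constant $C'$ may depend on $\ell$
and $k$. For $j\ge1$, let $\sigma_j(s)$ be the first order $n$ at which the
cell $I_n(s)$ containing $s$ has length at most $2^{-j}$. By
Eq.~(\ref{dist}), $|I_n|\le C'/J_n$, so each $\sigma_j$ is bounded.

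Let $A$ be a dyadic interval of length $2^{-j}$. The cells $I_{\sigma_j}$
that meet $A$ lie in the concentric interval $3A$ of triple length. Adding up
Eq.~(\ref{incr}) over these cells gives
\[
\diam F_k(A)\le C\int_{3A\cap[0,1]}
e^{\sigma_j\gamma_k}L_{\sigma_j}^{-1/8}\,ds .
\]
Raise this to the power $d\le2$, use H\"older's inequality, and sum over all
dyadic intervals of all lengths $2^{-j}$, $j\ge1$:
\[
\sum_A[\diam F_k(A)]^d\le C\sum_{j\ge1}2^{-j\delta}
\av{e^{d\sigma_j\gamma_k}L_{\sigma_j}^{-1/4}}_\ell .
\]
If $\sigma_j(s)=n$, then $2^{-j}<|I_{n-1}(s)|$. The sum of $2^{-j\delta}$
over these $j$ is thus at most $C'J_{n-1}(s)^{-\delta}$. By the
Cauchy--Schwarz inequality and Eqs.~(\ref{growth}) and (\ref{negmom}),
\begin{align*}
\sum_A[\diam F_k(A)]^d
&\le C'\sum_{n\ge1}e^{dn\gamma_k}\,
\av{J_{n-1}^{-2\delta}}_\ell^{1/2}\,\av{L_n^{-1/2}}_\ell^{1/2}\\
&\le C'\sum_{n\ge1}\exp\big[n\,(d\gamma_k-\lambda\delta+C\delta^{3/2})\big].
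\end{align*}
The coefficient of $n$ equals $-\lambda\eps^{9/4}+O(\eps^3n_0^{3/2})$, which
is negative. The series converges.

Consequently, for small $t$, at most $C't^{-d}$ dyadic intervals have an
image of diameter greater than $t$. The maximal dyadic intervals with an
image of diameter at most $t$ cover $[0,1]$, and each is a half of one of the
former. This proves
\begin{equation}
D_{\rm B}(k)\le1+\gamma_k/\lambda+\eps^{9/4}.
\label{upper}
\end{equation}

\medskip\noindent\emph{Selection of separated pieces.}
Let $\ell$ be admissible and put $\eta=\eps^{3/4}$. We shall construct
finitely many closed intervals $K_j\subset[0,1]$, lying in distinct cells of
order $N$, with three properties.
\begin{itemize}
\item[(a)] Every pair $\ell_N(K_j)$ is admissible.
\item[(b)] With a constant $C_3$ independent of $\ell$ and $k$,
\[
\sum_j|K_j|\ge1-C_3p,\qquad
-\sum_j|K_j|\ln|K_j|\le\lambda N+C_3n_0^2 .
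\]
\item[(c)] If $s\in K_j$ and $t\in K_{j'}$ with $j\ne j'$, then
\[
|t-s|\ge\eta|K_j|,\qquad
|F_k(t)-F_k(s)|\ge\tfrac14e^{N\gamma_k}|t-s| .
\]
\end{itemize}

Call a cell $I$ of order $N$ \emph{straight} if it lies outside $Z_N$ and
$|e^{ik\cdot\kappa_N(I)}-1|\le1/4$. Let $A$ be a subinterval of a straight
cell $I$ with $|A|\ge\eta|I|$. Then $L_N(A)\ge c\eta\eps\ge\eps^2$ and
$\av{G_{n_0}}_{\ell_N(A)}\le\eps/\eta=\eps^{1/4}$. Equations~(\ref{self}) and
(\ref{near1}) give
\begin{equation}
e^{-N\gamma_k}\,{\rm Re}\,\Delta F_k(A)\ge|A|/2 .
\label{forward}
\end{equation}
Thus the curve advances to the right over $A$.

On the other cells the curve may move backward. Define $h=0$ on the straight
cells, and $h=1+|\Psi_k(\ell_N(I))|$ on every other cell $I$ of order $N$.
By Eqs.~(\ref{self}) and (\ref{forward}), all cells satisfy
\begin{equation}
e^{-N\gamma_k}\,{\rm Re}\,\Delta F_k(I)\ge\int_I(\tfrac12-h)\,ds .
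\label{allcells}
\end{equation}
Outside $Z_N$ we have $h\le3$ by Eq.~(\ref{near1}), and $h=0$ unless
$G_N>4^{-4}$. On $Z_N$ we have $h\le CL_N^{-1/8}$. H\"older's inequality and
Eqs.~(\ref{growth}), (\ref{Z}) and (\ref{GN}) therefore give
\begin{equation}
\av{h}_\ell\le C\av{G_N}_\ell+C\,|Z_N|^{5/6}\av{L_N^{-3/4}}_\ell^{1/6}
\le Cp .
\label{hsmall}
\end{equation}

Let $E$ be the closed set of those $s$ for which
\begin{equation}
\int_Ah\le|A|/4\quad
\mbox{for every interval $A\subset[0,1]$ with an endpoint at $s$.}
\label{sun}
\end{equation}
The rising sun lemma \cite{R} says that the set where a one-sided maximal
average of $h$ exceeds a level $\alpha$ has measure at most
$\av h_\ell/\alpha$. Applied to both sides, it gives
$1-|E|\le8\av h_\ell$.

The intersection of $E$ with a straight cell is an interval, possibly empty.
Indeed, let $s_1<s<s_2$ lie in the cell, with $s_1,s_2\in E$. For
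$s<t\le s_2$ the integral $\int_s^th$ vanishes, and for $t>s_2$ it equals
$\int_{s_2}^th\le(t-s)/4$. The argument on the left of $s$ uses $s_1$ in the
same way.

From each straight cell $I$ remove an open piece of length $\eta|I|$ at each
end, and intersect the remainder with $E$. Keep the resulting closed interval
$K$ if $|K|\ge|I|/2$. The cells that are not straight have total length at
most $\av h_\ell$. Within the straight cells we lose at most
$2(2\eta+8\av h_\ell)$. By Eq.~(\ref{hsmall}), finitely many of the kept
intervals have total length at least $1-Cp$, and these are the $K_j$.

For a kept interval, $L_N(K)\ge c\eps\ge\eps^2$ and
$\av{G_{n_0}}_{\ell_N(K)}\le2\eps$. This is (a). Equation~(\ref{dist}) gives
$|K|\ge c\eps/J_N(s)$ for $s\in K$. The function $\ln(J_N/c\eps)$ is positive
on all cells, so by Eq.~(\ref{lyap})
\[
-\sum_j|K_j|\ln|K_j|\le\av{\ln(J_N/c\eps)}_\ell\le\lambda N+Cn_0^2 .
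\]
This completes (b).

The first inequality in (c) comes from the removed end pieces. For the
second, suppose that $s<t$. Up to a countable set, $[s,t]$ consists of whole
cells and of two end parts of straight cells, each of relative length at
least $\eta$. Adding Eqs.~(\ref{forward}) and (\ref{allcells}), and then
using Eq.~(\ref{sun}), we obtain
\[
e^{-N\gamma_k}\,{\rm Re}\,[F_k(t)-F_k(s)]
\ge\frac{t-s}2-\int_s^th\ge\frac{t-s}4 ,
\]
which proves (c).

\medskip\noindent\emph{Lower bound.}
By Eq.~(\ref{self}), the curve of any standard pair contains a similar copy
of the curve of an admissible pair. We may thus assume that $\ell$ is
admissible. This time let $d=1+\delta$ with
\begin{equation}
\delta=\frac{1-e^{-N\gamma_k}-C_3p}{\lambda N+C_3n_0^2}
=\frac{\gamma_k}\lambda+O\big(|4\gamma_k-\gamma_{2k}|+\eps^{9/4}\big).
\label{delta}
\end{equation}
The errors in this expansion are $p/N$, $N\gamma_k^2$ and
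$\gamma_kn_0^2/N$, and Eq.~(\ref{param}) bounds all three. We claim that
$D_{\rm H}(k)\ge d$.

If $\delta\le0$ this is clear, because $F_k$ is continuous and, by
Eq.~(\ref{near1}), not constant. Suppose that $\delta>0$. The inequality
$x^\delta\ge1+\delta\ln x$ and property (b) give
\begin{equation}
\sum_j|K_j|^d\ge1-C_3p-\delta\,(\lambda N+C_3n_0^2)=e^{-N\gamma_k}.
\label{sumd}
\end{equation}

Property (a) lets us repeat the selection inside each $K_j$, and so on
indefinitely. We obtain nested generations of intervals, those of generation
$m$ lying in cells of order $mN$. They converge to a Cantor set $\Omega$.
Give an interval $K$ of generation $m$ the size $z(K)=e^{mN\gamma_k}|K|$.
These sizes tend to zero uniformly as $m\to\infty$, by (P1) and
$e^{\gamma_k}<\Lambda$.

By Eq.~(\ref{sumd}), the children $K'$ of $K$ satisfy
$\sum z(K')^d\ge z(K)^d$. Start with unit mass on $[0,1]$, and divide the
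mass of each interval among its children in proportion to $z^d$. This defines
a probability measure $\nu$ on $\Omega$ with $\nu(K)\le z(K)^d$ for every
$K$. In particular $\nu$ has no atoms.

Let $W\subset\mathbb C$ be closed, with $\nu(F_k^{-1}W)>0$. Let $s<t$ be the
extreme points of $\Omega\cap F_k^{-1}W$, and let $K$, of generation $m$, be
the last interval containing both. They lie in different children of $K$.
Equation~(\ref{self}) and property (c) give
\[
\diam W\ge\tfrac14\,e^{(m+1)N\gamma_k}\,(t-s).
\]
By (c) again, the children containing $s$ and $t$ have length at most
$(t-s)/\eta$. The children $K'$ that meet $[s,t]$ thus have total length at
most $3(t-s)/\eta$. Since $d\ge1$,
\[
\nu(F_k^{-1}W)\le\sum z(K')^d\le\Big(\sum z(K')\Big)^d
\le\Big(\frac{12}\eta\,\diam W\Big)^d .
\]
The mass distribution principle \cite[Ch.~4]{Fa} now gives
$D_{\rm H}(k)\ge d$.

Together with Eqs.~(\ref{upper}) and (\ref{delta}), this establishes the main
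result.

\begin{theorem}\label{t_main}
For a planar periodic Lorentz gas with infinite horizon, there are $k_1>0$
and $C$ such that, for $0<|k|\le k_1$ and every standard pair, the curve
traced by the cumulative function $F_k$ satisfies
\begin{equation}
\frac{\gamma_k}\lambda-C\,|4\gamma_k-\gamma_{2k}|-C|k|^{9/4}
\le D_{\rm H}(k)-1\le D_{\rm B}(k)-1
\le\frac{\gamma_k}\lambda+|k|^{9/4}.
\label{main}
\end{equation}
\end{theorem}

When Eq.~(\ref{gamma}) is inserted into $4\gamma_k-\gamma_{2k}$, the
logarithms cancel and leave $O(|k|^2)$. The superdiffusive law follows.

\begin{theorem}\label{t_law}
In the setting of Theorem~\ref{t_main}, both $D_{\rm H}(k)$ and
$D_{\rm B}(k)$ are equal to
\[
1+\frac{k\cdot\Sigma k}{\lambda}\,\ln\frac1{|k|}+O(|k|^2),
\]
uniformly in the standard pair, with $\Sigma$ given by Eq.~(\ref{sigma}). In
particular, for every unit vector $e$,
\begin{equation}
e\cdot\Sigma e=\lambda\,\lim_{t\to0^+}
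\frac{D_{\rm H}(te)-1}{t^2\ln(1/t)} .
\label{formula}
\end{equation}
\end{theorem}

For Eq.~(\ref{formula}) alone, the leading term of $\gamma_k$ from
\cite{SV07} is sufficient.

\begin{example}
For the square lattice of disks in Example~\ref{ex_disk},
\[
D_{\rm H}(k)=1+\frac{(1-2R)^2}{2\pi R\,\lambda}\,|k|^2\ln\frac1{|k|}
+O(|k|^2).
\]
The dimension exceeds one for all small $k\ne0$, and the ratio
$[D_{\rm H}(k)-1]/|k|^2$ diverges as $k\to0$.
\end{example}

\begin{remark}
The proof of Theorem~\ref{t_main} used the dispersion relation only through
$\gamma_k=O(|k|^2\ln(1/|k|))$. It therefore applies to a finite horizon as
well. There $\gamma_k$ is analytic \cite{SV04} and even, so that
$\gamma_k=k\cdot\cD k+O(|k|^4)$ with the diffusion matrix $\cD$.
Equation~(\ref{main}) then returns the quadratic term of Eq.~(\ref{old}),
with an error $O(|k|^{9/4})$.
\end{remark}

\section{Conclusions\label{s_conc}}

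The relation between transport and the fractality of the hydrodynamic modes
survives the divergence of the diffusion coefficient. To leading order, the
excess dimension of the curve is the relaxation rate divided by the Lyapunov
exponent. In the Lorentz gas with infinite horizon, this expresses the
superdiffusion matrix through Eq.~(\ref{formula}). The ratio $\Sigma/\lambda$
is unchanged if both quantities are measured per unit time, although the
modes constructed here are those of the collision map.

We have not determined the term of order $|k|^2$, nor whether
Eq.~(\ref{pressure}) holds exactly for the billiard.
Example~\ref{ex_overlap} shows that overlaps can lower the dimension at just
this order for jumps obeying Eq.~(\ref{tail}). To settle the question for the
Lorentz gas, one would need the shape of the pieces of the curve produced by
flights of length comparable to the wavelength.

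\end{document}
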